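# Maximal (α,β)-leakage for arbitrary gain functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilani, Kurri, Kosut and Sankar computed the leakage of a channel to an adversary who makes one guess and has the power gain $t^{1-1/\alpha}$. We show that their formula governs every bounded nonnegative gain function. Either the leakage is bounded over all channels, or there is an order $\alpha\in[1,\infty]$, depending only on the gain, such that their formula is the exact leakage rate of every finite channel for every $\beta\in[1,\infty]$. Consequently, maximal $(\alpha,\beta)$-leakage is the only nonzero additive leakage measure of this kind. For guessing adversaries we compute $\alpha$, characterize when the formula is exact for one channel use, and obtain a one-use formula for every concave gain vanishing at zero when the number of guesses is unrestricted. We also prove that maximal $\alpha$-leakage does not depend on the number of guesses, answering a question of Kurri, Kosut and Sankar.

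## 1. Setting and previous results

Let $W(y|x)$ be a channel between finite alphabets, with impossible outputs deleted. Let $\pi$ be a prior of full support and $P_Y$ the output distribution.

A *vector* is a finitely supported function $v:\mathbb N\to[0,\infty)$. A *gain function*, in the sense of [4], is a bounded nonzero function $G:\mathbb N\times\mathcal A\to[0,\infty)$, where $\mathcal A$ is any set of actions. Its vulnerability
$$V(v)=\sup_{\sigma\in\mathcal A}\sum_u v(u)G(u,\sigma)$$
is monotone, positively homogeneous and subadditive. For $\beta\in[1,\infty]$ define
$$L_{G,\beta}(\pi,W)=\log\sup_{U-X-Y}\frac{\|V(P_{U|Y})\|_{L^\beta(P_Y)}}{V(P_U)},\qquad L_{G,\beta}(W)=\sup_\pi L_{G,\beta}(\pi,W).$$
Here $U$ takes finitely many values in $\mathbb N$, and $V(P_U)>0$.

The standard examples are *guessing gains*. The adversary makes $k$ randomized guesses, which include the symbol $u$ with probability $t_u$, and earns $g(t_U)$ for a nondecreasing $g$. By [6, Lemma 2], the vulnerability is
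$$V_{g,k}(v)=\sup\Big\{\sum_u v(u)g(t_u):\ 0\le t_u\le1,\ \sum_u t_u\le k\Big\}.$$
We call such $t$ *feasible* and write $L_{g,k,\beta}$ for the leakage.

With the usual conventions at infinite orders, put
$$M_{\alpha,\beta}(\pi,W)=\max_\mu\frac1\beta\log\sum_yP_Y(y)^{1-\beta}\Big(\sum_x\mu(x)W(y|x)^\alpha\Big)^{\beta/\alpha},$$
where $\mu$ ranges over input distributions. Put $M_{\alpha,\beta}(W)=\sup_\pi M_{\alpha,\beta}(\pi,W)$. By Lemma 3 below, this amounts to replacing $P_Y$ by $W(\cdot|x')$ and maximizing over $x'$.

Three special cases are familiar. $M_{\infty,1}$ is maximal leakage. $M_{\alpha,1}$ is $1-1/\alpha$ times the Rényi capacity of order $\alpha$. For $\beta\ge\alpha$, $M_{\alpha,\beta}(W)$ is $1-1/\beta$ times the local Rényi differential privacy of order $\beta$.

**Previous results.** The main theorem of Gilani et al. [1, Theorem 1] states that
$$L_{g,1,\beta}(W)=M_{\alpha,\beta}(W)\quad\text{for } g(t)=t^{1-1/\alpha},\quad \alpha>1. \tag{1}$$
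Their maximal $(\alpha,\beta)$-leakage is this quantity times $\alpha/(\alpha-1)$. The case $\beta=1$ is due to Liao et al. [3]. The case $g(t)=t$, $\beta=1$, with any $k$, is due to Issa, Wagner and Kamath [2].

For general $G$, the bound $L_{G,1}\le M_{\infty,1}$ is known [2, 4]. The strongest exact results I know beyond power gains are those of Kurri, Sankar and Kosut [5], all for $\beta=1$:

- If $g$ is concave, $g(0)=0$ and $0<g'(0)<\infty$, then $L_{g,k,1}=M_{\infty,1}$.
- There is a formula for $g(t)=1+t$ on binary channels.
- Maximal $\alpha$-leakage with $k$ guesses is at least its one-guess value. Whether equality holds was asked in the conclusion of [6].

Later work [7, 8] represents known Rényi-type measures through Kolmogorov–Nagumo means. It does not determine the maximal leakage of an arbitrary fixed gain.

## 2. New results

Call $G$ *degenerate* if $\inf_pV(p)>0$, where $p$ ranges over probability vectors. The gain $1+t$ is an example. In this case
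$$0\le L_{G,\beta}\le\log\big(\sup G/\inf_pV(p)\big)$$
for all channels, so every leakage rate is zero. The main theorem covers all other gains. Let $I_m$ be the noiseless channel on $m$ symbols.

**Theorem 1.** Let $G$ be nondegenerate. Then
$$\theta=\lim_{m\to\infty}\frac{L_{G,1}(I_m)}{\log m}$$
exists and lies in $[0,1]$. Call $\alpha=1/(1-\theta)\in[1,\infty]$ the *order* of $G$. For all $\beta\in[1,\infty]$, $\pi$ and $W$:

**(a)** $M_{\alpha,\beta}(\pi,W)\le L_{G,\beta}(\pi,W)\le M_{\infty,\beta}(\pi,W)$.

**(b)** For each $r\in(\alpha,\infty)$ there is a constant $C_r$, depending only on $G$ and $r$, such that
$$L_{G,\beta}(\pi,W)\le M_{r,\beta}(\pi,W)+\log C_r.$$

**(c)** The leakage rate is
$$\lim_{n\to\infty}\frac1nL_{G,\beta}(\pi^{\otimes n},W^{\otimes n})=M_{\alpha,\beta}(\pi,W).$$

**(d)** $L_{G,\beta}(\pi^{\otimes n},W^{\otimes n})=nL_{G,\beta}(\pi,W)$ for all $n$ if and only if $L_{G,\beta}(\pi,W)=M_{\alpha,\beta}(\pi,W)$.

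All four statements also hold for $L_{G,\beta}(W)$ and $M_{\alpha,\beta}(W)$. In that version, priors for $W^{\otimes n}$ need not be products.

No symmetry, concavity or smoothness of the gain is assumed. The leakage of noiseless channels at $\beta=1$ thus determines the leakage rate of every channel at every $\beta$.

For the remaining results, let $g:[0,1]\to[0,\infty)$ be nondecreasing, with $g(0+)=0$ and $g(1)>0$. Let $\hat g$ be its least concave majorant, and set
$$\kappa_g(m)=\sup_{0<t\le1}\frac{\hat g(t)}{\hat g(t/m)}.$$

**Theorem 2.**

**(a)** For every $k$, the guessing gain is nondegenerate and
$$\theta=\lim_{m\to\infty}\frac{\log\kappa_g(m)}{\log m}.$$

**(b)** Fix $k$. Then $L_{g,k,1}$ equals maximal leakage for all channels if and only if $\kappa_g(2)=2$. In that case $L_{g,k,\beta}=M_{\infty,\beta}$ for all $\beta$.

**(c)** Let $g$ be concave, let $\alpha\in(1,\infty)$, and put $\theta=1-1/\alpha$. The following are equivalent:

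1. $L_{g,k,\beta}(\pi,W)=M_{\alpha,\beta}(\pi,W)$ for all $k,\beta,\pi,W$.
2. The same identity holds for $\beta=1$ and all $k,\pi,W$.
3. $g^{1/\theta}$ is concave and $\kappa_g(2)=2^\theta$.

Formula (1) is the case $g(t)=t^\theta$, $k=1$. For nondecreasing gains, part (b) replaces the sufficient condition of [5] by a necessary and sufficient one.

**Corollary.** Maximal $(\alpha,\beta)$-leakage does not depend on the number of guesses, for $\alpha\in(1,\infty]$ and $\beta\in[1,\infty]$. The same holds for maximal $\alpha$-leakage with $0<\alpha<1$.

**Theorem 3.** Let $g$ be concave and $1/\beta+1/\beta'=1$. Then
$$\sup_kL_{g,k,\beta}(\pi,W)=\log\ \sup_\lambda\ \inf_Q\ \max_x\ \sup_{t\in(0,1]^{\mathcal Y}}\frac{\sum_y\lambda_yW(y|x)g(t_y)}{g\big(\sum_yQ(y)t_y\big)}.$$
Here $Q$ ranges over distributions on $\mathcal Y$, and $\lambda\ge0$ satisfies $\|\lambda\|_{L^{\beta'}(P_Y)}\le1$. For $\beta=1$ one may take $\lambda\equiv1$.

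**Methods and credit.** We treat $V$ as a lattice seminorm. The lower bound in Theorem 1 plays the role of Krivine's theorem [11] on $\ell_p$ blocks. We prove it directly by channel coding, using Feinstein's greedy construction [9] and a change of channel as in Dueck and Körner [10]. Lemma 5 is a form of two classical facts: Maurey's theorem that a lower $q$-estimate implies $r$-concavity for $r>q$ [12, §1.f], and the associated factorization through $L^r$ (see [13]). We include a proof of it.

## 3. Reduction to matrices

Write $\|f\|_{r,\mu}=(\sum\mu f^r)^{1/r}$, and write $\|\cdot\|_\beta$ for the unweighted $\ell_\beta$ norm. For a nonnegative matrix $A=(A_{xy})$ define
$$F_\beta(A)=\sup_{(v_x)}\frac{\big\|\big(V(\sum_xA_{xy}v_x)\big)_y\big\|_\beta}{V(\sum_xv_x)},\qquad \Phi_{r,\beta}(A)=\max_\mu\big\|\big(\|A_{\cdot y}\|_{r,\mu}\big)_y\big\|_\beta .$$
The supremum is over families of vectors with positive denominator. If the denominator vanishes, so does the numerator. Set $\Phi_{\infty,\beta}(A)=\|(\max_xA_{xy})_y\|_\beta$.

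The function $r\mapsto\Phi_{r,\beta}(A)$ is continuous on $[1,\infty]$. At finite $r$ this follows from compactness of the simplex, and at infinity from taking $\mu$ uniform. Taking only one $v_x$ nonzero, and using monotonicity of $V$, gives
$$\max_x\|A_{x\cdot}\|_\beta\le F_\beta(A)\le\Phi_{\infty,\beta}(A). \tag{2}$$

Put $A^\pi_{xy}=W(y|x)P_Y(y)^{1/\beta-1}$. Then $M_{r,\beta}(\pi,W)=\log\Phi_{r,\beta}(A^\pi)$.

**Lemma 1.** If $G$ is nondegenerate, then $L_{G,\beta}(\pi,W)=\log F_\beta(A^\pi)$.

*Proof.* With $v_x=P_{UX}(\cdot,x)$, the ratios defining $L_{G,\beta}$ and $F_\beta(A^\pi)$ coincide. The families that arise in this way are exactly those with $\|v_x\|_1=\pi(x)$.

Given any other family, scale it so that $\|v_x\|_1\le\pi(x)$ for all $x$. For a probability vector $p$, replace $v_x$ by $v_x+(\pi(x)-\|v_x\|_1)p$. The numerator does not decrease. The denominator increases by at most $V(p)$, which can be made arbitrarily small. ∎

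This step replaces the shattering construction of [2].

**Lemma 2.** $F_\beta(A\otimes B)\le F_\beta(A)F_\beta(B)$ and $\Phi_{r,\beta}(A\otimes B)=\Phi_{r,\beta}(A)\Phi_{r,\beta}(B)$.

*Proof.* Given $(v_{xx'})$ and a fixed $y$, we have
$$\Big\|\Big(V\Big(\sum_{x'}B_{x'y'}\sum_xA_{xy}v_{xx'}\Big)\Big)_{y'}\Big\|_\beta\le F_\beta(B)\,V\Big(\sum_xA_{xy}\sum_{x'}v_{xx'}\Big).$$
Taking the $\ell_\beta$ norm over $y$ proves the first claim.

The second claim follows as in [1, Theorem 2]. It is clear for $r=\infty$. For finite $r$, product distributions give "$\ge$". For "$\le$", let $\mu$ be a joint distribution with first marginal $\mu_1$, and let $\nu_y(x')$ be the distribution proportional to $\sum_x\mu(x,x')A_{xy}^r$ (arbitrary if this vanishes identically). Then
$$\|(A\otimes B)_{\cdot,(y,y')}\|_{r,\mu}=\|A_{\cdot y}\|_{r,\mu_1}\|B_{\cdot y'}\|_{r,\nu_y}.$$
Take norms over $y'$ and then over $y$. ∎

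**Lemma 3.** Let $\Psi$ be $F_\beta$ or $\Phi_{r,\beta}$. If $\beta>1$ and $W$ has a zero entry, then $\sup_\pi\Psi(A^\pi)=\infty$. Otherwise
$$\sup_\pi\Psi(A^\pi)=\max_{x'}\Psi(A^{\delta_{x'}}),$$
where $\delta_{x'}$ is the point mass at $x'$.

*Proof.* If $\beta=1$, then $A^\pi=W$ for all $\pi$. Let $\beta>1$. If $W(y|x')=0$, some entry of $A^\pi$ tends to infinity as $\pi\to\delta_{x'}$, and $\Psi(A^\pi)$ is at least its largest entry.

Suppose all entries of $W$ are positive. The map $c\mapsto\Psi(W\operatorname{diag}c)$ is nondecreasing and sublinear, and $P_Y(y)^{1/\beta-1}$ is convex in $\pi$. Hence $\Psi(A^\pi)$ is convex and continuous on the closed simplex, and is maximized at a vertex. ∎

Now define
$$\Lambda(m)=F_1(I_m)=\sup_{w_1,\dots,w_m}\frac{\sum_iV(w_i)}{V(\sum_iw_i)}.$$
This is nondecreasing, lies in $[1,m]$, and is submultiplicative by Lemma 2. For each $m_0\ge2$ we therefore have $\Lambda(m)\le\Lambda(m_0)^{\lceil\log m/\log m_0\rceil}$. It follows that $\log\Lambda(m)/\log m$ converges to its infimum over $m\ge2$. By Lemma 1, the limit $\theta$ in Theorem 1 exists, and
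$$m^\theta\le\Lambda(m)\le m^{\theta+o(1)}. \tag{3}$$

## 4. The lower bound

**Lemma 4.** $F_\beta(A)\ge\Phi_{\alpha,\beta}(A)$ for every nonnegative matrix $A$.

*Proof.* By continuity it suffices to show $F_\beta(A)\ge\Phi_{a,\beta}(A)$ for each finite $a\in[1,\alpha]$. By (3), $\Lambda(m)\ge m^{1-1/a}$.

Suppose $\beta\ge a$. Then $\Phi_{a,\beta}(A)=\max_x\|A_{x\cdot}\|_\beta$. This is clear for $\beta=\infty$, and otherwise follows from convexity of $\sum_y(\sum_x\mu(x)A_{xy}^a)^{\beta/a}$ in $\mu$. So (2) applies.

Now suppose $\beta<a$. Fix $\mu$, and put $b_y=\|A_{\cdot y}\|_{a,\mu}$ and $Z=\|b\|_\beta$. We may assume $Z>0$, and must show $F_\beta(A)\ge Z$.

*Step 1: an auxiliary distribution.* Define
$$J(x,y)=\Big(\frac{b_y}{Z}\Big)^\beta\frac{\mu(x)A_{xy}^a}{b_y^a},$$
with value zero when $b_y=0$. All entropies in this proof refer to $J$. On its support,
$$\log A_{xy}=\log Z+\frac1\beta\log J(y)+\frac1a\log\frac{J(x|y)}{\mu(x)}.$$
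The last logarithm has expectation $I(X;Y)+D(J_X\|\mu)\ge H(Y)-H(Y|X)$. Hence $\gamma=\mathbb E_J\log A_{XY}$ satisfies
$$\gamma+\Big(\frac1\beta-\frac1a\Big)H(Y)+\frac1aH(Y|X)\ge\log Z. \tag{4}$$

*Step 2: a code.* Fix $\varepsilon>0$. Let $T$ be the set of pairs of words $(\mathbf x,\mathbf y)$ in the support of $J^n$ such that
$$A^{\otimes n}_{\mathbf{xy}}\ge e^{n(\gamma-\varepsilon)},\qquad J^n(\mathbf y|\mathbf x)\le e^{-n(H(Y|X)-\varepsilon)},\qquad J^n(\mathbf y)\le e^{-n(H(Y)-\varepsilon)}.$$
By the law of large numbers, $J^n(T)\to1$.

Let $d=\lceil e^{n(H(Y|X)-2\varepsilon)}\rceil$. Choose a maximal family of disjoint $d$-element sets $D_1,\dots,D_m\subseteq\mathcal Y^n$ for which there are words $\mathbf x_i$ with $\{\mathbf x_i\}\times D_i\subseteq T$. The words need not be distinct.

By maximality, each $\mathbf x$ has at most $d-1$ partners in $T$ outside $\bigcup_iD_i$. Therefore
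$$J^n(T)\le md\,e^{-n(H(Y)-\varepsilon)}+e^{-n\varepsilon}.$$
For large $n$ this gives $md\ge\frac12e^{n(H(Y)-\varepsilon)}$.

*Step 3: sending a secret through the code.* Choose vectors $w_1,\dots,w_m$ with $V(\sum_iw_i)=1$ and $\sum_iV(w_i)\ge\frac12m^{1-1/a}$. By Hölder's inequality,
$$\|(V(w_i))_i\|_\beta\ge\tfrac12m^{1/\beta-1/a}.$$
Put $v_{\mathbf x}=\sum_{i:\mathbf x_i=\mathbf x}w_i$, so that $V(\sum_{\mathbf x}v_{\mathbf x})=1$. For $\mathbf y\in D_i$, monotonicity gives
$$V\Big(\sum_{\mathbf x}A^{\otimes n}_{\mathbf{xy}}v_{\mathbf x}\Big)\ge e^{n(\gamma-\varepsilon)}V(w_i).$$
By Lemma 2,
$$F_\beta(A)^n\ge F_\beta(A^{\otimes n})\ge\tfrac12e^{n(\gamma-\varepsilon)}d^{1/\beta}m^{1/\beta-1/a}=\tfrac12e^{n(\gamma-\varepsilon)}(md)^{1/\beta-1/a}d^{1/a}.$$
Insert the lower bounds on $md$ and $d$, and let $n\to\infty$. By (4), $\log F_\beta(A)\ge\log Z-3\varepsilon$. Let $\varepsilon\to0$. ∎

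## 5. The upper bound

Products of vectors and functions below are coordinatewise.

**Lemma 5.** For each $r\in(\alpha,\infty)$ there is a constant $C_r$ with the following property. For every vector $v$ with $V(v)>0$, there is a distribution $\nu$ on $\operatorname{supp}v$ such that
$$V(fv)\le C_r\|f\|_{r,\nu}V(v)\qquad\text{for all }f\ge0. \tag{5}$$

*Proof.* Normalize $V(v)=1$ and fix $q\in(\alpha,r)$. By (3), there is $K$ with $\Lambda(m)/m\le Km^{-1/q}$ for all $m$.

*Step 1: random sets.* Let $h(\delta)$ be the supremum of $\mathbb E\,V(1_Sv)$ over random sets $S\subseteq\operatorname{supp}v$ satisfying $\Pr(u\in S)\le\delta$ for every $u$. Then $h$ is nondecreasing and $h\le1$. Subadditivity gives $h(\delta)\le\delta|\operatorname{supp}v|$, so $h(0+)=0$.

Let $\delta=2^{-j}$ and $m=2^{j-1}$, where $j\ge1$. Take independent copies $S_1,\dots,S_m$ of such a random set, and put $S_i'=S_i\setminus\bigcup_{l\ne i}S_l$. These sets are disjoint, so $\sum_iV(1_{S_i'}v)\le\Lambda(m)$. By symmetry, $\mathbb E\,V(1_{S_1'}v)\le\Lambda(m)/m$. Also
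$$\Pr(u\in S_1\setminus S_1')\le(m-1)\delta^2\le\delta/2.$$
Hence $h(2^{-j})\le K2^{-(j-1)/q}+h(2^{-j-1})$. Iterating and summing the geometric series gives
$$h(\delta)\le K'\delta^{1/q}\qquad(0<\delta\le1),$$
where $K'$ does not depend on $v$.

*Step 2: random functions.* Let $f\ge0$ be a random function on $\operatorname{supp}v$ with finitely many outcomes, and suppose $\mathbb Ef(u)^r\le1$ for every $u$. The integral $f=\int_0^\infty1_{\{f>s\}}ds$ is a finite sum. Subadditivity and Markov's inequality give
$$\mathbb E\,V(fv)\le1+\int_1^\infty h(s^{-r})\,ds\le1+K'\int_1^\infty s^{-r/q}ds=:C_r<\infty.$$
By homogeneity, every random $f\ge0$ with finitely many outcomes satisfies
$$\mathbb E\,V(fv)\le C_r\max_u(\mathbb Ef(u)^r)^{1/r}. \tag{6}$$

*Step 3: separation.* Let $\mathcal K\subset\mathbb R^{\operatorname{supp}v}$ be the convex hull of $\{f^r:f\ge0,\ V(fv)=1\}$. By (6), it is disjoint from the open convex set $\{z:z(u)<C_r^{-r}\text{ for all }u\}$. Separate the two sets by a nonzero linear functional $\nu$ that is larger on $\mathcal K$.

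The open set is unbounded below in each coordinate, so $\nu\ge0$. Normalize $\nu$ to a distribution. Then $\sum\nu f^r\ge C_r^{-r}$ whenever $V(fv)=1$. This is (5). ∎

**Lemma 6.** Suppose that for some $r\in[1,\infty)$, every $v$ with $V(v)>0$ admits a distribution $\nu$ satisfying (5) with constant $C$. Then $F_\beta(A)\le C\,\Phi_{r,\beta}(A)$ for all $A$ and $\beta$.

*Proof.* Given $(v_x)$, put $v=\sum_xv_x$ and take the corresponding $\nu$. On $\operatorname{supp}v$ define
$$f_y(u)=\sum_xA_{xy}\frac{v_x(u)}{v(u)},\qquad\text{and set}\qquad\mu(x)=\sum_u\nu(u)\frac{v_x(u)}{v(u)}.$$
Then $\mu$ is a distribution, and Jensen's inequality gives $\|f_y\|_{r,\nu}\le\|A_{\cdot y}\|_{r,\mu}$. Thus
$$V\Big(\sum_xA_{xy}v_x\Big)=V(f_yv)\le C\|A_{\cdot y}\|_{r,\mu}V(v).$$
Take the $\ell_\beta$ norm over $y$. ∎

**Proof of Theorem 1.** Part (a) follows from Lemmas 1 and 4 and from (2). Part (b) follows from Lemmas 1, 5 and 6. Both parts survive taking suprema over $\pi$.

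Let $L_n$ be the leakage of $n$ channel uses, with product prior or maximized over priors. Let $M_r$ be the corresponding one-use value of $M_{r,\beta}$. Lemma 2 shows that $L_n\le nL_1$ and that the $n$-use value of $M_{r,\beta}$ is $nM_r$. For the version maximized over priors, this also uses Lemma 3 and the fact that point masses on $\mathcal X^n$ are products. In the infinite case of Lemma 3, all these quantities are infinite and there is nothing to prove.

Applying (a) and (b) to $W^{\otimes n}$ gives
$$nM_\alpha\le L_n\le nM_r+\log C_r\qquad(\alpha<r<\infty).$$
Divide by $n$, let $n\to\infty$, and then let $r\downarrow\alpha$. This proves (c) for finite $\alpha$. For $\alpha=\infty$, part (a) already gives $L_n=nM_\infty$.

If $L_n=nL_1$ for all $n$, then (c) gives $L_1=M_\alpha$. Conversely, if $L_1=M_\alpha$, then $nM_\alpha\le L_n\le nL_1$ forces equality. This proves (d). ∎

## 6. Proofs of Theorem 2 and the Corollary

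The majorant $\hat g(t)$ is the supremum of $\mathbb Eg(T)$ over finitely valued $T\in[0,1]$ with mean $t$. It is nondecreasing and satisfies
$$g(1)t\le\hat g(t)\le\min\{g(1),\ g(\delta)+g(1)t/\delta\}\qquad(0<\delta\le1).$$
Hence it is continuous on $[0,1]$, vanishes at zero and is positive elsewhere.

### Part (a)

We first show that
$$V_{g,k}\le V_{\hat g,k}\le3V_{g,k}. \tag{7}$$
The first inequality is clear. For the second, let $t$ be feasible. Choose random $T_u\in[0,1]$ with mean $t_u$ and with $\mathbb Eg(T_u)$ arbitrarily close to $\hat g(t_u)$.

For each outcome, split $\operatorname{supp}v$ into consecutive groups, starting a new group whenever the sum of the $T_u$ would exceed $k$. Any two consecutive groups have total greater than $k$, so there are at most $1+2\sum_uT_u/k$ groups. Each group is a feasible strategy. Therefore
$$\sum_uv(u)g(T_u)\le\Big(1+\frac2k\sum_uT_u\Big)V_{g,k}(v).$$
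Taking expectations proves (7).

By (7), replacing $g$ by $\hat g$ changes neither nondegeneracy nor $\theta$. So assume $g$ is concave. Jensen's inequality gives
$$V_{g,k}(1_S)=|S|\,g(k/|S|)\qquad(|S|\ge k). \tag{8}$$
Large uniform distributions therefore show that the gain is nondegenerate. It remains to prove
$$\tfrac12\kappa_g(m)\le\Lambda(m)\le\kappa_g(m).$$

If $t^1,\dots,t^m$ are feasible, so is their average $\bar t$, and $g(\bar t_u)\ge g(t_u^i/m)\ge g(t_u^i)/\kappa_g(m)$. Taking $t^i$ optimal for $w_i$ gives the upper bound.

For the lower bound, fix $\tau\in(0,1]$ and put $j=\lceil1/\tau\rceil$, so that $\tau/2\le1/j\le\tau$. Let the $w_i$ be indicators of $m$ disjoint sets of size $kj$. By (8),
$$\Lambda(m)\ge\frac{g(1/j)}{g(1/(mj))}\ge\frac{g(\tau)}{2g(\tau/m)}.$$

### Part (b)

We claim that
$$\lim_{m\to\infty}\frac{\log\kappa_g(m)}{\log m}=1\iff\kappa_g(2)=2\iff\kappa_g(m)=m\text{ for all }m. \tag{9}$$
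Concavity gives $\kappa_g(m)\le m$. Since $\kappa_g(2^j)\le\kappa_g(2)^j$, the first condition implies the second. The third clearly implies the first.

Suppose $\kappa_g(2)=2$, and choose $t$ with $\hat g(t)\ge(2-\varepsilon)\hat g(t/2)$. A concave function lies below the extension of any chord outside that chord's interval. Thus, for $m\ge2$,
$$\hat g(t/m)\le\hat g(t/2)-\Big(1-\frac2m\Big)\big(\hat g(t)-\hat g(t/2)\big)\le\Big(\frac2m+\varepsilon\Big)\hat g(t/2).$$
So $\kappa_g(m)\ge(2-\varepsilon)/(2/m+\varepsilon)$. Letting $\varepsilon\to0$ proves (9).

If $L_{g,k,1}$ is maximal leakage, then $L_{g,k,1}(I_m)=\log m$. Hence $\theta=1$ and $\kappa_g(2)=2$. Conversely, $\kappa_g(2)=2$ gives $\alpha=\infty$, and Theorem 1(a) gives $L_{g,k,\beta}=M_{\infty,\beta}$.

### Part (c)

Put $\varphi=g^{1/\theta}$. The implication 1 ⇒ 2 is trivial.

*3 ⇒ 1.* We have $\kappa_\varphi=\kappa_g^{1/\theta}$. Applying (9) to $\varphi$ gives $\kappa_g(m)=m^\theta$. So the order is $\alpha$, and Theorem 1(a) gives $L_{g,k,\beta}\ge M_{\alpha,\beta}$. By Lemma 6, it remains to prove (5) with $r=\alpha$ and constant 1.

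Fix $v\ne0$, and let $B$ be the set of $z\in\mathbb R^{\operatorname{supp}v}$ such that $0\le z_u\le\varphi(t_u)$ for some feasible $t$. This set is compact and convex, and contains a strictly positive point. Moreover,
$$V(fv)=\max_{z\in B}\sum_uf(u)v(u)z_u^\theta.$$
Let $z^*$ be a maximizer for $f\equiv1$. It is strictly positive, because $s^\theta$ has infinite slope at zero. Define the distribution $\nu(u)=v(u)(z_u^*)^\theta/V(v)$.

The derivative of the objective at $z^*$ in the direction $z-z^*$ is nonpositive. This says that $\sum_u\nu(u)z_u/z_u^*\le1$ for every $z\in B$. Hölder's inequality with exponents $\alpha$ and $1/\theta$ now gives
$$\sum_uf(u)v(u)z_u^\theta=V(v)\sum_u\nu(u)f(u)\Big(\frac{z_u}{z_u^*}\Big)^\theta\le V(v)\|f\|_{\alpha,\nu},$$
as required.

*2 ⇒ 3.* Let $t_1,\dots,t_n\in[0,1]$ be rational, with mean $\tau>0$. Repeating the list if necessary, assume $k=n\tau$ is an integer. For a distribution $p$ on $\mathbb Z_n$, take $W(y|x)=p(x-y)$, the uniform prior, and $U=X$.

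The prior vulnerability is $g(\tau)$, by (8). Each posterior vulnerability is at least $\sum_ip(i)g(t_i)$. On the other hand, Hölder's inequality gives $\Phi_{\alpha,1}(W)\le n^\theta\|p\|_\alpha$. Condition 2 therefore implies
$$\sum_ip(i)g(t_i)\le n^\theta\|p\|_\alpha\,g(\tau)\qquad\text{for every }p.$$
By duality of $\ell_\alpha$ and $\ell_{1/\theta}$, we get $\frac1n\sum_i\varphi(t_i)\le\varphi(\tau)$. Since $\varphi$ is continuous, it is concave.

Finally, $M_{\alpha,1}(I_m)=\theta\log m$, so the order is $\alpha$. By part (a), $\log\kappa_\varphi(m)/\log m\to1$. Then (9) gives $\kappa_\varphi(2)=2$, that is, $\kappa_g(2)=2^\theta$. ∎

### The Corollary

For $\alpha>1$, apply Theorem 2(c) or 2(b) to $g(t)=t^{1-1/\alpha}$.

For $0<\alpha<1$, put $\theta=1-1/\alpha<0$. The maximal $\alpha$-leakage with $k$ guesses is [5]
$$\sup_{U-X-Y}\frac1\theta\log\frac{\mathbb E\,N_k(P_{U|Y})}{N_k(P_U)},\qquad N_k(v)=\inf_{t\text{ feasible}}\sum_uv(u)t_u^\theta.$$
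For $k=1$ it equals $\sup_\mu\frac1\theta\log\sum_y\|W(y|\cdot)\|_{\alpha,\mu}$ [3], and for every $k$ it is at least this value [5]. We prove the reverse inequality.

For $v=P_U$, a minimizer $t^*$ exists and is positive on $\operatorname{supp}v$, because $t^\theta\to\infty$ as $t\to0$. Put $\nu(u)=v(u)(t_u^*)^\theta/N_k(v)$. First-order optimality gives $\sum_u\nu(u)t_u/t_u^*\le1$ for all feasible $t$. For feasible $t$ positive on $\operatorname{supp}v$, the reverse Hölder inequality yields
$$\sum_u\nu(u)f(u)\Big(\frac{t_u}{t_u^*}\Big)^\theta\ge\|f\|_{\alpha,\nu}\Big(\sum_u\nu(u)\frac{t_u}{t_u^*}\Big)^\theta\ge\|f\|_{\alpha,\nu}.$$
Such $t$ approach the infimum defining $N_k(fv)$, so $N_k(fv)\ge\|f\|_{\alpha,\nu}N_k(v)$.

Define $f_y$ and $\mu$ as in Lemma 6, with $A=W$ and $v_x=P_{UX}(\cdot,x)$. Since $\alpha<1$, Jensen's inequality now gives $\|f_y\|_{\alpha,\nu}\ge\|W(y|\cdot)\|_{\alpha,\mu}$. Hence
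$$\frac{\mathbb E\,N_k(P_{U|Y})}{N_k(P_U)}=\sum_y\frac{N_k(f_yv)}{N_k(v)}\ge\sum_y\|W(y|\cdot)\|_{\alpha,\mu}.$$
Apply the decreasing function $\frac1\theta\log$. ∎

## 7. Proof of Theorem 3

Write $F^{(k)}_\beta$ for $F_\beta$ with vulnerability $V_{g,k}$. Duality of $L^\beta$ and $L^{\beta'}$ gives
$$F_\beta^{(k)}(A^\pi)=\sup_\lambda F_1^{(k)}(W\operatorname{diag}\lambda),$$
with $\lambda$ as in the theorem. By Lemma 1 and continuity of $g$, it suffices to prove the following for every nonnegative matrix $A$ and every $c\ge0$: the bound $\sup_kF_1^{(k)}(A)\le c$ holds if and only if some distribution $Q$ satisfies
$$\sum_yA_{xy}g(t_y)\le c\,g\Big(\sum_yQ(y)t_y\Big)\qquad\text{for all }x\text{ and all }t\in[0,1]^{\mathcal Y}. \tag{10}$$

*Sufficiency.* Given a feasible strategy $t^y$ for each $y$, the mixture $\bar t=\sum_yQ(y)t^y$ is feasible. By (10),
$$\sum_{x,y,u}A_{xy}v_x(u)g(t_u^y)\le c\sum_{x,u}v_x(u)g(\bar t_u)\le c\,V_{g,k}\Big(\sum_xv_x\Big).$$
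Optimizing the $t^y$ gives $F_1^{(k)}(A)\le c$.

*Necessity.* Consider tuples $\omega=(x,t,a,b)$ with $t\in[0,1]^{\mathcal Y}$, $b>0$, and $g(s)\le a+bs$ for all $s\in[0,1]$. Define $z^\omega\in\mathbb R^{\mathcal Y}$ by
$$z_y^\omega=\frac{\sum_{y'}A_{xy'}g(t_{y'})-ca}{b}-ct_y.$$

Take a finite list of tuples $\omega_u=(x_u,(t_{uy})_y,a_u,b_u)$. Set
$$v_x(u)=\frac{1_{\{x=x_u\}}}{b_u},\qquad k=1+\Big\lfloor\max_y\sum_ut_{uy}\Big\rfloor.$$
For each $y$, the strategy $(t_{uy})_u$ is feasible. The affine bounds on $g$ give $V_{g,k}(\sum_xv_x)\le k+\sum_ua_u/b_u$. Since $F_1^{(k)}(A)\le c$,
$$\sum_u\frac1{b_u}\sum_yA_{x_uy}g(t_{uy})\le c\Big(1+\max_y\sum_ut_{uy}+\sum_u\frac{a_u}{b_u}\Big).$$
Equivalently, $\min_y\sum_uz_y^{\omega_u}\le c$. Apply this to the list repeated $j$ times, divide by $j$, and let $j\to\infty$. We obtain $\min_y\sum_uz_y^{\omega_u}\le0$.

Thus no rational convex combination of the $z^\omega$ lies in the open positive orthant. By openness, no convex combination does. Separation gives a distribution $Q$ with $\sum_yQ(y)z_y^\omega\le0$ for all $\omega$. In other words,
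$$\sum_yA_{xy}g(t_y)\le c\Big(a+b\sum_yQ(y)t_y\Big).$$
A continuous nondecreasing concave function on $[0,1]$ is the infimum of its affine majorants of positive slope. Taking the infimum over $(a,b)$ gives (10). ∎

## 8. Examples and scope

**Exact formulas.** Let $0<\theta\le1$ and $\alpha=1/(1-\theta)$. By Theorem 2, each of the gains
$$(1-e^{-t})^\theta,\qquad\min(t,\tfrac12)^\theta,\qquad\big(t\log(e/t)\big)^\theta$$
has leakage exactly $M_{\alpha,\beta}$ for all $k$ and $\beta$. In particular, $t\log(e/t)$ gives maximal leakage although its slope at zero is infinite, a case excluded by the condition in [5].

**Ranked lists.** Let an action be an injection $\sigma:\mathbb N\to\{1,2,\dots\}$, with gain $\sigma(u)^{-\rho}$, where $0<\rho\le1$. Large uniform distributions show that this gain is nondegenerate. Interleaving $m$ rankings multiplies each rank by at most $m$, so $\Lambda(m)\le m^\rho$. Taking $m$ distinct point masses gives $\Lambda(m)\ge m/\sum_{j\le m}j^{-\rho}=m^{\rho-o(1)}$. Thus $\theta=\rho$, and the leakage rate is $M_{1/(1-\rho),\beta}$.

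**The limit in Theorem 1(c) is needed.** The gain $g(t)=t+\sqrt t$ has order 2, since $\sqrt t\le g(t)\le2\sqrt t$. But one guess at a uniform bit gives
$$L_{g,1,1}(I_2)\ge\log\frac{g(1)}{g(1/2)}>\log1.65>\log\sqrt2=M_{2,1}(I_2).$$
By Theorem 1(d), this leakage is not additive. For such gains, the results above determine the rate for every $k$ and the one-use supremum over $k$. They give only bounds on the one-use value at a fixed $k$.
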